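\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bX}{\mathbf X}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Heavy-tailed matrices with clustered entries]{On the spectrum of heavy-tailed random matrices with clustered entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large values of a stationary regularly varying random field come in clusters. We determine their effect on the spectrum of large matrices filled with the field. For a tail index $\alpha<2$ and under weak dependence, we prove that the empirical spectral distributions of sample covariance and Wigner-type matrices converge. The limit is characterized by a fixed point equation for a random operator on $\ell^2(\Z)$, and its tail is given by a Schatten norm of the cluster. It coincides with the limit for independent entries if and only if extremes cluster neither along rows nor along columns. For $\alpha<4$ we also extend the limit theorem for the largest sample covariance eigenvalues from $m$-dependent to mixing fields. The results apply to $m$-dependent fields and to panels of GARCH processes, and those on the spectral distribution also apply to linear fields.
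\end{abstract}
\maketitle

\section{Introduction}

Let $(X_t)_{t\in\Z^2}$ be a real stationary random field which is regularly varying with tail index $\alpha>0$; see Section~\ref{sec:rv}. We consider the data matrix and its spectral distribution
\[
\bX_n=(X_{ij})_{1\le i\le p,\,1\le j\le n},\qquad
\mu_n=\frac1p\sum_{i=1}^p\delta_{\lambda_i(a_n^{-2}\bX_n\bX_n^\top)},
\]
where $p/n\to\gamma\in(0,\infty)$ and $n\P(|X_0|>a_n)\to1$ as $n\to\infty$.

The limit of $\mu_n$ is well understood in two situations. If the variance is finite, and $a_n$ is replaced by $\sqrt n$, it exists for every centered stationary function of an iid field and depends only on the covariances; see Banna, Merlev\`ede and Peligrad \cite{BMP}, and also \cite{AZ,MP}. If $\alpha<2$ and the entries are independent, it is the heavy-tailed law of Belinschi, Dembo and Guionnet \cite{BDG}. Its counterpart for Wigner matrices is due to Ben Arous and Guionnet \cite{BAG}.

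Much less is known when the entries are dependent and have infinite variance. Most results concern the largest eigenvalues. The iid theory \cite{Sos,ABP} has been extended to linear fields \cite{DHMX}, to independent rows with $\alpha<2$ \cite{DP}, and to $m$-dependent fields by Basrak, Cho, Heiny and Jung \cite{BCHJ}. For the spectral distribution, the available results treat special structures built from independent variables. These are polynomials in heavy Wigner and deterministic matrices \cite{Male}, which include finite linear filters of a truncated noise, correlated mirror entries \cite{CO}, and self-normalized rows \cite{HY}. To our knowledge the existence of the limit of $\mu_n$ was open for nonlinear fields, even $1$-dependent ones, and for matrices whose rows are independent GARCH processes.

The main goal of this article is to solve this problem. A row of $\bX_n$ has only a few entries of order $a_n$. In the iid case these entries form locally a tree, on which the diagonal of the resolvent satisfies a scalar recursion \cite{BCC1,BCC2}. Under dependence a large entry belongs to a cluster, which is itself a matrix and occupies several neighbouring rows and columns. Clusters create short cycles, and the scalar recursion breaks down. We recover a tree by taking a whole line of indices as a vertex and a cluster as an edge. The recursion then acts on operators:
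\begin{equation}\label{eq:intro}
R\overset{d}{=}\Big(I+\frac1z\sum_k C_k\wt R_kC_k^\top\Big)^{-1}.
\end{equation}
Here the $C_k$ are Poisson clusters placed along $\Z$, and the $\wt R_k$ are iid and solve the transposed equation. We show that this system has a unique solution and that it determines the limit $\mu$ of $\mu_n$.

The natural description of a cluster is the spectral tail field $\Theta$ normalized in $\ell^\alpha$, that is $Q=\Theta/\|\Theta\|_\alpha$. With this normalization every estimate on the clusters reduces to one on the marginal law, and no moment condition on $Q$ is needed. We obtain
\begin{equation}\label{eq:introtail}
\mu((x,\infty))\sim\sigma\,x^{-\alpha/2},\quad x\to\infty,
\qquad\text{where}\qquad \sigma=\E\big[\tr(QQ^\top)^{\alpha/2}\big]\in(0,1].
\end{equation}
Moreover $\mu$ is the law of \cite{BDG} exactly when $\sigma=1$. For instance, GARCH rows with finite variance give the Marchenko--Pastur law, as independent entries do, because they are uncorrelated. With infinite variance their limit differs from that of independent entries.

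Our proofs use the objective method \cite{AS,BCC1}, and the anchoring of clusters from \cite{BP}. Uniqueness in \eqref{eq:intro} comes from a two-sided iteration closed by mass transport, an idea used for scalar recursions in \cite{BLS}. Here the same transport identity also shows that \eqref{eq:intro} is stable under truncation of the clusters, and it yields \eqref{eq:introtail}.

Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:main} defines the limit and states the main result, Theorem~\ref{thm:main}. Section~\ref{sec:stat} treats the tail of the limit, its universality and the largest eigenvalues. Section~\ref{sec:models} checks the assumptions on models. The proofs are in Appendices~\ref{app:A}--\ref{app:E}.

\subsection{Notation}
For $t=(i,j)$ let $|t|=|i|\vee|j|$ and $\Lambda_s=\{t:|t|\le s\}$. We order $\Z^2$ lexicographically and write $[n]=\{1,\dots,n\}$. An array $x=(x_t)$ is identified with the matrix $(x_{ij})$. Its shifts and truncations are
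\[
S_tx=(x_{u-t})_u,\qquad x^\ep=\big(x_t\one(|x_t|>\ep)\big)_t ,
\]
and $S$ is the shift of $\ell^2(\Z)$. We write $\|x\|_q$ for the entrywise $\ell^q$-norm, $\|x\|_\op$ for the operator norm, $s_1(x)\ge s_2(x)\ge\cdots$ for the singular values, and $\|x\|_{S_q}^q=\sum_js_j(x)^q$. The letter $c$ denotes constants.

For a $p\times n$ matrix $A$ and $z>0$ put $L_z(A)=\tr(I+AA^\top/z)^{-1}$. Interlacing and the Hoffman--Wielandt inequality for singular values \cite[Appendix A]{BS} give
\begin{equation}\label{eq:pert}
|L_z(A)-L_z(B)|\le\min\big\{\rank(A-B),\ \sqrt{p/z}\,\|A-B\|_2\big\}.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Blocks and mixing coefficients}\label{sec:mix}
We fix integers $b=b_n\to\infty$ and $\ell=\ell_n$ with $\ell_n/b_n\to0$ and $b_n/n\to0$. The \emph{blocks} are the squares
\[
\big((u-1)b,(v-1)b\big)+[b-\ell]^2,\qquad 1\le u\le p/b,\quad 1\le v\le n/b .
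\]
Distinct blocks are at distance greater than $\ell$.

For $U,V\subset\Z^2$ let $\beta(U,V)$ be the total variation distance between the law of $(X_U,X_V)$ and the product of its two marginals. Let $\beta_n$ be the supremum of $\beta(U,V)$ over subsets of $[p+b]\times[n+b]$ at distance greater than $\ell$, where $U$ is a square of side at most $b$. Suppose that $U_1,U_2,\dots$ are such squares, at mutual distances greater than $\ell$. Applying Berbee's lemma \cite[Chapter 5]{Rio} successively gives independent arrays $X^*_{U_k}$ with
\begin{equation}\label{eq:berbee}
X^*_{U_k}\overset d=X_{U_k},\qquad \P(X^*_{U_k}\ne X_{U_k})\le\beta_n .
\end{equation}

\subsection{Regular variation}\label{sec:rv}
We say that $\mathbf{RV}_\alpha$ holds if $\P(|X_0|>x)$ is regularly varying with index $-\alpha$ and, in the sense of finite-dimensional distributions,
\[
\P\big((X_t/x)_t\in\cdot\ \big|\ |X_0|>x\big)\longrightarrow\P(Y\Theta\in\cdot),\qquad x\to\infty .
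\]
Here $|\Theta_0|=1$, and $Y$ is independent of $\Theta$ with $\P(Y>y)=y^{-\alpha}$ for $y\ge1$. This is equivalent to regular variation of all finite-dimensional distributions \cite{BSe,BP}. By the time-change formula of these papers, every measurable $h\ge0$ with $h(rx)=r^\alpha h(x)$, $r>0$, satisfies
\begin{equation}\label{eq:tc}
\E\big[h(\Theta)\one(\Theta_t\ne0)\big]=\E\big[h(S_t\Theta)\one(\Theta_{-t}\ne0)\big],\qquad t\in\Z^2 .
\end{equation}

\subsection{The cluster measure}\label{sec:cluster}
For levels $x_n\to\infty$ we use the usual anti-clustering condition.

\smallskip\noindent
$\mathbf{AC}(x_n)$: For every $\ep>0$,
\[
\lim_{s\to\infty}\limsup_{n\to\infty}\P\Big(\max_{s<|t|\le b_n}|X_t|>\ep x_n\ \Big|\ |X_0|>\ep x_n\Big)=0 .
\]

Under $\mathbf{RV}_\alpha$ and $\mathbf{AC}(x_n)$ one has $\|\Theta\|_\alpha<\infty$ a.s.\ \cite{Jan,PS,BP}; the argument is recalled in Appendix~\ref{app:C}. As in \cite{BMW} we call $Q=\Theta/\|\Theta\|_\alpha$ the \emph{$\alpha$-cluster}. The \emph{cluster measure} is
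\[
\nu=\int_0^\infty\P(rQ\in\cdot)\,\alpha r^{-\alpha-1}dr .
\]
Since $\|Q\|_\alpha=1$,
\begin{equation}\label{eq:marg}
\sum_{t\in\Z^2}\nu(|C_t|>x)=x^{-\alpha},\qquad x>0 .
\end{equation}
For $\alpha<2$ it follows that $\nu$ belongs to the class $\mathcal N$ of measures on $\ell^2(\Z^2)\setminus\{0\}$ such that
\[
\int\sum_t(1\wedge C_t^2)\,\nu(dC)<\infty .
\]
We write $\nu^\top$ for the image of $\nu$ under transposition.

\section{Asymptotics of the spectral distribution}\label{sec:main}

\subsection{The resolvent equation}
Let $\mathcal K$ be the set of symmetric operators $0\le R\le I$ on $\ell^2(\Z)$. It is compact and metrizable for entrywise convergence. Let $\mathcal P$ be the compact set of laws on $\mathcal K$ that are invariant under $R\mapsto SRS^{-1}$, and put $m(\pi)=\int R(0,0)\,\pi(dR)$.

Fix $z>0$, $\nu\in\mathcal N$ and $\wt\pi\in\mathcal P$. Let $(i_k,C_k,\wt R_k)$ be a Poisson process whose intensity is the product of the counting measure on $\Z$, of $\nu$ and of $\wt\pi$. Define
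\begin{equation}\label{eq:Phi}
K_k=\frac1z\,S^{i_k}C_k\wt R_kC_k^\top S^{-i_k},\qquad
R=\Big(I+\sum_kK_k\Big)^{-1}.
\end{equation}
The sum is in general unbounded, and $R$ is understood as the decreasing strong limit of the inverses of the finite partial sums. We denote the law of $R$ by $\Phi_\nu(\wt\pi)\in\mathcal P$. It does not change if each $C$ is replaced by a shift of $C$, even one that depends on $C$.

\begin{proposition}\label{prop:fix}
For all $\nu\in\mathcal N$ and $\gamma,z>0$, the system
\begin{equation}\label{eq:fix}
\pi=\Phi_\nu(\wt\pi),\qquad\wt\pi=\Phi_{\gamma\nu^\top}(\pi)
\end{equation}
has a unique solution in $\mathcal P^2$. It is the limit of the iterates $\pi_{h+1}=\Phi_\nu(\wt\pi_h)$, $\wt\pi_{h+1}=\Phi_{\gamma\nu^\top}(\pi_h)$ started from $\pi_0=\wt\pi_0=\delta_I$.
\end{proposition}

We write $m_z(\nu,\gamma)=m(\pi)$ for this solution.

\subsection{Assumptions}
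Besides anti-clustering we need the blocks to be nearly independent.

\smallskip\noindent
$\mathbf{MX}$: We have $b_n^2/n\to0$. For each $n$ the field can be coupled with independent arrays $X^*_J\overset d=X_J$, indexed by the blocks $J$, such that for every $\ep>0$
\[
\frac1n\sum_J\E\Big[b_n\wedge\#\{t\in J:|X_t-X_t^*|>\ep a_n\}\Big]\longrightarrow0 .
\]

By \eqref{eq:berbee}, $\mathbf{MX}$ holds if $b_n^2/n\to0$ and $n\beta_n/b_n\to0$. It also holds for many fields that are not $\beta$-mixing; see Proposition~\ref{prop:shift}.

\subsection{Convergence of the spectral distribution}

\begin{theorem}\label{thm:main}
Assume $\mathbf{RV}_\alpha$ with $0<\alpha<2$, $\mathbf{AC}(a_n)$ and $\mathbf{MX}$. Let $\nu$ be the cluster measure.
\begin{enumerate}
\item[(i)] The measures $\mu_n$ converge weakly in probability to a probability measure $\mu$ on $[0,\infty)$, which is determined by
\[
\int\frac z{z+\lambda}\,\mu(d\lambda)=m_z(\nu,\gamma),\qquad z>0 .
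\]
\item[(ii)] If $p=n$, the eigenvalue distribution of $(\bX_n+\bX_n^\top)/a_n$ converges weakly in probability to the symmetric law $\widehat\mu$ determined by
\[
\int\frac z{z+x^2}\,\widehat\mu(dx)=m_z(\nu+\nu^\top,1),\qquad z>0 .
\]
\end{enumerate}
\end{theorem}

For an iid field, $Q$ has a single non-zero entry and \eqref{eq:fix} is a scalar equation. We denote the corresponding limit in (i) by $\mu_{\rm iid}$. Up to normalization it is the law of \cite{BDG}.

\section{Spectral statistics of the cluster}\label{sec:stat}

\subsection{The tail of the limit}

\begin{corollary}\label{cor:tail}
Under the assumptions of Theorem~\ref{thm:main}, $\sigma=\E\|Q\|_{S_\alpha}^\alpha$ lies in $(0,1]$ and
\[
\mu((x,\infty))\sim\sigma x^{-\alpha/2},\qquad x\to\infty .
\]
\end{corollary}

\subsection{Universality}
The next result says which forms of extremal dependence are visible in $\mu$.

\begin{corollary}\label{cor:univ}
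Under the assumptions of Theorem~\ref{thm:main}, the following are equivalent:
\begin{enumerate}
\item[(a)] $\mu=\mu_{\rm iid}$;
\item[(b)] $\sigma=1$;
\item[(c)] $\P(|X_t|>x\mid|X_0|>x)\to0$ as $x\to\infty$, for every $t\ne0$ of the form $(i,0)$ or $(0,j)$.
\end{enumerate}
\end{corollary}

\subsection{The largest eigenvalues}
The largest entries of $\bX_n$ have order $a_{np}$. For $\alpha\ge2$ we need the following small values condition, which is a planar version of condition $\mathbf{CS}_2$ in \cite{BMW}.

\smallskip\noindent
$\mathbf{CS}$: For every $\delta>0$,
\[
\lim_{\ep\downarrow0}\limsup_{n\to\infty}
\frac{\P\big(\sum_{t\in[b_n]^2}X_t^2\one(|X_t|\le\ep a_{np})>\delta a_{np}^2\big)}{b_n^2\,\P(|X_0|>a_{np})}=0 .
\]

\begin{theorem}\label{thm:edge}
Assume $\mathbf{RV}_\alpha$ with $0<\alpha<4$, $\mathbf{AC}(a_{np})$ and $n^2\beta_n/b_n^2\to0$. If $\alpha\ge2$, assume also $\E X_0=0$, $\mathbf{CS}$ and $b_n\le n^{(4-\alpha)/(10\alpha)}$ for large $n$. Then $Q$ is a.s.\ a compact operator, and $(s_j(\bX_n)/a_{np})_{j\ge1}$ converges in law in $\ell^\infty$ to the decreasing rearrangement of
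\[
\big\{\Gamma_k^{-1/\alpha}s_j(Q_k):\ j,k\ge1\big\}.
\]
Here $(\Gamma_k)$ is a unit rate Poisson process on $(0,\infty)$, and $(Q_k)$ are iid copies of $Q$ independent of it.
\end{theorem}

In particular, $\P(s_1(\bX_n)\le xa_{np})\to\exp(-x^{-\alpha}\E\|Q\|_\op^\alpha)$. The mean number of limit points above $x$ is $x^{-\alpha}\E\|Q\|^\alpha_{S_\alpha}$. So for $\alpha<2$ the same constant $\sigma$ governs the largest eigenvalues and the tail of $\mu$.

\section{Models}\label{sec:models}

\subsection{$m$-dependent fields}

\begin{proposition}\label{prop:mdep}
Let $(X_t)$ be $m$-dependent and satisfy $\mathbf{RV}_\alpha$, with $\E X_0=0$ if $\alpha\ge2$. Then Theorem~\ref{thm:main} applies if $\alpha<2$, and Theorem~\ref{thm:edge} applies if $\alpha<4$.
\end{proposition}

The second statement recovers the sample covariance theorem of \cite{BCHJ}.

\subsection{Functions of an iid field}
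Let $X_t=g((Z_{t+u})_u)$ with $(Z_u)$ iid. Let $X_0^{(\ell)}$ be obtained from $X_0$ by replacing the $Z_u$, $|u|>\ell/2$, with independent copies.

\begin{proposition}\label{prop:shift}
Assume $\mathbf{RV}_\alpha$ with $\alpha<2$, $\Theta_t\to0$ a.s.\ as $|t|\to\infty$, and
\begin{equation}\label{eq:approx}
\lim_{\ell\to\infty}\limsup_{x\to\infty}\frac{\P(|X_0-X_0^{(\ell)}|>x)}{\P(|X_0|>x)}=0 .
\end{equation}
Then Theorem~\ref{thm:main} applies.
\end{proposition}

No rate is required in \eqref{eq:approx}. Consider for example a non-zero linear field $X_t=\sum_u\varphi_uZ_{t-u}$. Let $Z_0$ have balanced regularly varying tails of index $\alpha<2$, and let $\sum|\varphi_u|^\delta<\infty$ for some $\delta<\alpha\wedge1$. Then $\mathbf{RV}_\alpha$ holds with $Q=\pm\varphi/\|\varphi\|_\alpha$ up to a shift, and the upper limit in \eqref{eq:approx} equals $2\sum_{|u|>\ell/2}|\varphi_u|^\alpha/\|\varphi\|_\alpha^\alpha$; see \cite{DR,BP}. Hence
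\[
\sigma=\|\varphi\|_{S_\alpha}^\alpha/\|\varphi\|_\alpha^\alpha .
\]
The field $Z_{ij}+Z_{i-1,j-1}$ has the limit $\mu_{\rm iid}$, whereas $Z_{ij}+Z_{i,j-1}$ has $\sigma=2^{\alpha/2-1}$.

\subsection{Stochastic recurrence equations and GARCH processes}
Let the rows of the field be independent copies of a stationary regularly varying series $(U_j)$ of index $\alpha$. Then $\mathbf{RV}_\alpha$ holds. The cluster $Q$ is a single row, so that $\sigma=\E\|Q\|_2^\alpha$.

\begin{proposition}\label{prop:rows}
Let $(U_j)$ be geometrically $\beta$-mixing, and centered if $\alpha\ge2$. Suppose there is a process $W_j\ge|U_j|$, jointly stationary with $(U_j)$, such that for some $\rho<1$
\begin{equation}\label{eq:drift}
\P(W_0>x)\le c\,\P(|U_0|>x),\qquad
\E[W_j^{\alpha/2}\mid W_0]\le c\,(\rho^jW_0^{\alpha/2}+1),\quad j\ge1 .
\end{equation}
Then Theorem~\ref{thm:main} applies if $\alpha<2$, and Theorem~\ref{thm:edge} applies if $\alpha<4$.
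\end{proposition}

Let $U_j=A_jU_{j-1}+B_j$, with $(A_j,B_j)$ iid and having a density. Assume the Kesten--Goldie conditions $\E|A|^\alpha=1$ and $\E[|A|^\alpha\log^+|A|+|B|^\alpha]<\infty$. The stationary solution is regularly varying and geometrically $\beta$-mixing \cite{BDM,BuDM}. Iterating the equation gives \eqref{eq:drift} with $W=|U|$ and $\rho=\E|A|^{\alpha/2}<1$.

A stationary Gaussian GARCH$(1,1)$ process is given by $U_j=V_jZ_j$ and $V_{j+1}^2=\omega+\lambda U_j^2+\vartheta V_j^2$, with $\omega,\lambda>0$ and $\vartheta\ge0$. It is regularly varying with index $\alpha$, where $\E(\lambda Z_0^2+\vartheta)^{\alpha/2}=1$, and it is geometrically $\beta$-mixing \cite{BDM,BuDM}. The process $W_j=V_{j+1}/\sqrt\lambda$ dominates $|U_j|$ and solves
\[
W_j^2=(\lambda Z_j^2+\vartheta)W_{j-1}^2+\omega/\lambda .
\]
Iteration and Breiman's lemma give \eqref{eq:drift}. In both models $\Theta_{(0,1)}\ne0$ a.s., so $\mu\ne\mu_{\rm iid}$ when $\alpha<2$.

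\subsection{Conclusion}
For $\alpha<2$ the $\alpha$-cluster plays the role that the covariance function plays under finite variance: it determines the limiting spectral distribution. We have not treated that distribution at the boundary index $\alpha=2$, nor the complex eigenvalues of $\bX_n$ itself.

\appendix

\section{The resolvent equation}\label{app:A}

Put $f(x)=x/(1+x)$. For $R,\wt R\in\mathcal K$ and $C\in\ell^2(\Z^2)$ define
\[
F(R,C,\wt R)=\sum_jf\big(s_j(R^{1/2}C\wt R^{1/2})^2/z\big).
\]
This function has the following properties.
\begin{itemize}
\item It is non-decreasing in $R$ and in $\wt R$, and $F(R,C,\wt R)=F(\wt R,C^\top,R)$.
\item Since $f$ is concave and subadditive,
\begin{equation}\label{eq:Fbound}
F(R,C,\wt R)\le\tr f(CC^\top/z)\le\sum_if\big((CC^\top)_{ii}/z\big)\le\sum_tf(C_t^2/z).
\end{equation}
\item It is jointly continuous. Indeed, the sequence $(s_j(R^{1/2}C\wt R^{1/2}))_j\in\ell^2$ is $1$-Lipschitz in $C$, uniformly in $R$ and $\wt R$. For finitely supported $C$ it is a continuous function of finitely many entries of $R$ and $\wt R$.
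\end{itemize}

\begin{lemma}\label{lem:trace}
Let $\nu\in\mathcal N$, $\wt\pi\in\mathcal P$ and $\pi=\Phi_\nu(\wt\pi)$. If $R$ and $\wt R$ are independent with laws $\pi$ and $\wt\pi$, then
\begin{equation}\label{eq:trace}
1-m(\pi)=\int\E F(R,C,\wt R)\,\nu(dC).
\end{equation}
\end{lemma}

\begin{proof}
We use the notation of \eqref{eq:Phi}. We have
\[
\E\sum_k\big(1\wedge K_k(0,0)\big)\le\int\sum_t(1\wedge C_t^2/z)\,\nu(dC)<\infty .
\]
So a.s.\ $\sum_kK_k(i,i)<\infty$ for all $i$, and the form $q(u)=\|u\|^2+\sum_k\langle u,K_ku\rangle$ is densely defined. By the monotone convergence theorem for forms \cite{Sim}, $q$ is closed and $R$ is the inverse of the associated operator. Hence $q(R^{1/2}u)=\|u\|^2$ for all $u$. Taking for $u$ the basis vector at $0$ gives
\[
1=R(0,0)+\sum_k(R^{1/2}K_kR^{1/2})(0,0).
\]
All terms are non-negative. Split the sum according to the value of $i_k$ and use shift invariance:
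\[
1-m(\pi)=\sum_{i\in\Z}\E\sum_{k:\,i_k=0}(R^{1/2}K_kR^{1/2})(-i,-i)
=\E\sum_{k:\,i_k=0}\tr\big(K_k^{1/2}RK_k^{1/2}\big).
\]

We evaluate this by the Mecke formula \cite[Chapter 4]{LP}. Adding a point $(0,C,\wt R)$ adds $K=C\wt RC^\top/z$ to the sum in \eqref{eq:Phi}. It changes $R$ into
\[
R^+=R-RK^{1/2}(I+M)^{-1}K^{1/2}R,\qquad M=K^{1/2}RK^{1/2}.
\]
This is Woodbury's identity for finite sums, and it passes to the strong limit. Therefore $K^{1/2}R^+K^{1/2}=f(M)$. The non-zero eigenvalues of $M$ are those of $R^{1/2}KR^{1/2}$, so $\tr f(M)=F(R,C,\wt R)$.
\end{proof}

We say that $\nu_N$ \emph{approximates} $\nu$ if $\nu_N$ is the image of $\nu$ under a map $\psi_N$, with the mass at $0$ removed, where $|\psi_N(C)|\le|C|$ entrywise and $\psi_N(C)\to C$ in $\ell^2$ for $\nu$-a.e.\ $C$. A constant sequence is allowed.

\begin{lemma}\label{lem:cont}
If $\nu_N$ approximates $\nu\in\mathcal N$ and $\wt\pi_N\to\wt\pi$ in $\mathcal P$, then $\Phi_{\nu_N}(\wt\pi_N)\to\Phi_\nu(\wt\pi)$.
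\end{lemma}

\begin{proof}
Use one Poisson process $(i_k,C_k)$ for all $N$. By Skorokhod's theorem, mark its points independently with sequences $\wt R_{k,N}\to\wt R_k$ of laws $\wt\pi_N$ and $\wt\pi$. Build $K_{k,N}$ and $R_N$ from $\psi_N(C_k)$ and $\wt R_{k,N}$.

Since $C_k$ is Hilbert--Schmidt, $K_{k,N}\to K_k$ in norm. For each $k_0$ we have $R_N\le(I+\sum_{k\le k_0}K_{k,N})^{-1}$. Letting $N\to\infty$ and then $k_0\to\infty$ gives, a.s.,
\[
\limsup_N\langle u,R_Nu\rangle\le\langle u,Ru\rangle\qquad\text{for all }u .
\]
Thus any subsequential limit in law $(R_\infty,R)$ of $(R_N,R)$ satisfies $R_\infty\le R$.

On the other hand, we can pass to the limit in \eqref{eq:trace}, by the continuity of $F$ and the bound \eqref{eq:Fbound}. This gives
\[
1-\E R_\infty(0,0)=\int\E F(R_\infty,C,\wt R)\,\nu(dC)\le\int\E F(R,C,\wt R)\,\nu(dC)=1-\E R(0,0).
\]
By shift invariance, the non-negative operator $R-R_\infty$ has zero diagonal a.s. Hence it vanishes.
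\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fix}]
Write $\pi\preceq\pi'$ if the two laws have a coupling with $R\le R'$. In such a coupling
\begin{equation}\label{eq:gap}
\E|R'(i,j)-R(i,j)|\le m(\pi')-m(\pi)\qquad\text{for all }i,j .
\end{equation}
The maps $\Phi$ reverse this relation, and $\delta_I$ dominates every law. By induction $\pi_{2h}$ decreases, $\pi_{2h+1}$ increases, and $\pi_{2h+1}\preceq\pi_{2h}$. Moreover, every solution of \eqref{eq:fix} satisfies $\pi_{2h+1}\preceq\pi\preceq\pi_{2h}$. The same holds for $\wt\pi_h$.

By \eqref{eq:gap} the even iterates converge to some $\pi^+,\wt\pi^+$, and the odd iterates to some $\pi^-,\wt\pi^-$. By Lemma~\ref{lem:cont}, both $(\pi^+,\wt\pi^-)$ and $(\pi^-,\wt\pi^+)$ solve \eqref{eq:fix}. Lemma~\ref{lem:trace} and the symmetry of $F$ show that every solution satisfies
\begin{equation}\label{eq:bal}
1-m(\wt\pi)=\gamma\,(1-m(\pi)).
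\end{equation}
Subtracting this identity for the two solutions gives
\[
m(\wt\pi^+)-m(\wt\pi^-)=-\gamma\big(m(\pi^+)-m(\pi^-)\big).
\]
Both differences are non-negative, so both vanish. The result now follows from \eqref{eq:gap}.
\end{proof}

Compactness of $\mathcal P$, Lemma~\ref{lem:cont} and uniqueness imply
\begin{equation}\label{eq:stab}
m_z(\nu_N,\gamma)\to m_z(\nu,\gamma)\qquad\text{whenever $\nu_N$ approximates $\nu$.}
\end{equation}
By \eqref{eq:Fbound} and \eqref{eq:trace}, we also have $m_z(\nu,\gamma)\to1$ as $z\to\infty$.

\section{Matrices of Poisson clusters}\label{app:B}

Fix $s$, and let $\kappa_n\to\kappa$ weakly, where these are finite measures on $\R^{\Lambda_s}\setminus\{0\}$. Let $(i_k,j_k,C_k)$ be a Poisson process with intensity $\kappa_n/n$ at each site of $[p]\times[n]$. Let $P_n$ be the restriction of $\sum_kS_{(i_k,j_k)}C_k$ to $[p]\times[n]$. Put $\phi_z(x)=x/(z+x^2)$.

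\begin{proposition}\label{prop:poisson}
We have $p^{-1}L_z(P_n)\to m_z(\kappa,\gamma)$ in probability. If $p=n$ and $H_n=P_n+P_n^\top$, then in probability
\[
n^{-1}L_z(H_n)\to m_z(\kappa+\kappa^\top,1),\qquad n^{-1}\tr\phi_z(H_n)\to0 .
\]
\end{proposition}

\begin{proof}
Adding a point changes $P_n$ by a matrix of rank at most $2s+1$. By \eqref{eq:pert} and the Poincar\'e inequality for Poisson processes \cite[Chapter 18]{LP}, the variance of $p^{-1}L_z(P_n)$ is $O(1/n)$. So it suffices to find the limit of $\E r$, where
\[
r=(I+P_nP_n^\top/z)^{-1}(o,o)
\]
and $o$ is uniform on $[p]$.

\emph{Step 1: two bounds.} Link two rows if they lie in a common interval $i_k+[-s,s]$, and call the connected classes \emph{row segments}. Define column segments in the same way. Each point joins one row segment to one column segment, which defines a bipartite multigraph. Let $B_h$ be the ball of radius $h$ around the segment of $o$. Let $r_h$ be defined like $r$, using only the rows and columns in $B_h$.

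Deleting columns decreases $P_nP_n^\top$, and hence increases $r$. If $h$ is even, deleting the columns outside $B_h$ disconnects $B_h$ from the rest, so $r\le r_h$. Deleting rows decreases $r$, because the inverse of a principal submatrix of a positive definite matrix is at most the corresponding submatrix of the inverse. If $h$ is odd, deleting the rows outside $B_h$ disconnects it, so $r\ge r_h$.

\emph{Step 2: the recursion.} For any matrix $A$, the inverse of
\[
\begin{pmatrix}I&A/\sqrt z\\A^\top/\sqrt z&-I\end{pmatrix}
\]
has diagonal blocks $(I+AA^\top/z)^{-1}$ and $-(I+A^\top A/z)^{-1}$. Suppose that $B_h$ is a tree, and eliminate its segments from the leaves to the root by Schur complements. The matrix attached to a segment at depth $h$ is $I$. The matrix attached to any other row segment is given by \eqref{eq:Phi}, where the sum is over the edges to its children and $\wt R_k$ is the matrix attached to the child. For column segments, $C_k$ is replaced by $C_k^\top$.

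\emph{Step 3: the local limit.} Define a tree of lines as follows. The root is a copy of $\Z$ carrying a Poisson process of intensity $\kappa$ per site. Each point has as child a new copy of $\Z$, to which it is attached at the origin. The child carries an independent Poisson process of intensity $\gamma\kappa^\top$ per site, and the two intensities alternate in later generations. Since $\kappa$ is finite, all segments in this tree are a.s.\ finite. The operators in \eqref{eq:Phi} are block diagonal along segments. By Step 2, the variable $r_h$ computed in this tree has mean $m(\pi_h)$, where $\pi_h$ are the iterates of Proposition~\ref{prop:fix} for $\kappa$.

Fix $D$ and explore $P_n$. Reveal the points whose row is within $D$ of $o$. For each of them, reveal the new points whose column is within $D$ of its own. Continue alternately for $h+1$ generations. Given the past, the unexplored part of each strip carries a Poisson process with the original intensity. Thus the number of revealed points is tight, and each new window is centered uniformly among all but a tight number of indices. With probability tending to one, the row windows are disjoint and far from the boundary, and so are the column windows. Each strip crosses the earlier ones in a tight number of sites, of total intensity $O_\P(1/n)$.

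Consequently the revealed configuration, with positions measured from the centers of the windows, converges in law to the corresponding part of the tree of lines. If the segments of $B_h$ stay at distance more than $2s$ from the ends of their windows, this configuration determines $B_h$. In the tree, that event has probability tending to one as $D\to\infty$. Finally, $r_h$ is a bounded continuous function of the finitely many $C_k$ in $B_h$. Hence $\E r_h\to m(\pi_h)$. Step 1 and Proposition~\ref{prop:fix} give $\E r\to m_z(\kappa,\gamma)$.

\emph{Step 4: the symmetric case.} Each point now contributes both $(i_k,j_k,C_k)$ and $(j_k,i_k,C_k^\top)$. Row and column segments coincide. They form a multigraph $\mathcal G$ with one edge per point, and the graph of Step 1 is the bipartite double cover of $\mathcal G$. Explore $\mathcal G$ by revealing the points with either coordinate in the current window. With probability tending to one all windows are disjoint in $[n]$. The ball of $\mathcal G$ is then a tree, and it is isomorphic to the ball of the cover. Both intensities in the limit tree equal $\kappa+\kappa^\top$. The variance bound and Steps 1--3 give the limit of $L_z(H_n)/n$.

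It remains to treat $\phi_z$. Set to zero the rows and columns of every segment that has degree greater than $M$ or meets a cluster with $\|C_k\|_\infty>M$. Call the result $H_n^M$. By the local convergence, $\limsup_n\E\rank(H_n-H_n^M)/n\to0$ as $M\to\infty$. Row sums give $\|H_n^M\|_\op\le(2s+1)M^2$. A closed walk in a tree has even length, so each odd power of $H_n^M$ has $(o,o)$ entry zero with probability tending to one. Approximating $\phi_z$ by odd polynomials yields $n^{-1}\tr\phi_z(H_n^M)\to0$ in $L^1$. Since $\phi_z$ has bounded variation, interlacing allows us to let $M\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:C}

\subsection{Clusters in a block}
In this subsection $\alpha>0$ is arbitrary. We assume $\mathbf{RV}_\alpha$ and $\mathbf{AC}(x_n)$, and we choose $w_n$ with $w_n\P(|X_0|>x_n)\to1$.

Passing to the limit in $\mathbf{AC}(x_n)$ shows that $\Theta_t\to0$ a.s. Let $T(x)$ be the first site at which $|x|$ is maximal, and let $E$ be a shift- and scale-invariant event. Apply \eqref{eq:tc} to $h(x)=|x_0|^\alpha\one(x\in E,\,T(x)=t)$ and sum over $t$:
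\[
\P(\Theta\in E)=\E\big[\|\Theta\|_\alpha^\alpha\one(\Theta\in E,\,T(\Theta)=0)\big].
\]
Taking for $E$ the whole space shows that $\|\Theta\|_\alpha<\infty$ a.s.\ on $\{T(\Theta)=0\}$. Taking then $E=\{\|x\|_\alpha=\infty\}$ shows that $\|\Theta\|_\alpha<\infty$ a.s.

Fix $\ep>0$ and an integer $s$. Let $\tau(C)$ be the first site in the support of $C^\ep$. Put $\psi_{\ep,s}(C)=C^\ep$ if this support has diameter at most $s$, and $\psi_{\ep,s}(C)=0$ otherwise. Let $\kappa_{\ep,s}$ be the image of $\nu$, restricted to $\{\psi_{\ep,s}\ne0\}$, under $C\mapsto S_{-\tau(C)}C^\ep$. It is a finite measure on $\R^{\Lambda_s}$. Writing $N(C)$ for the number of non-zero entries of $C$, we get from \eqref{eq:marg}
\begin{equation}\label{eq:delta}
\delta(\ep,s):=\ep^{-\alpha}-\int N\,d\kappa_{\ep,s}=\int N\big(C^\ep-\psi_{\ep,s}(C)\big)\,\nu(dC)\longrightarrow0,\qquad s\to\infty .
\end{equation}

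Put $\xi=(X/x_n)^\ep$. Let $G_t$ be the event that the support of $\xi$ in $t+\Lambda_b$ has first site $t$ and diameter at most $s$. For a block $J$, let $J^\circ=\{t:t+\Lambda_s\subset J\}$. The events $G_t$, $t\in J^\circ$, are disjoint. Define $\xi^\circ_J=\xi_J$ on their union, and $\xi^\circ_J=0$ elsewhere.

\begin{lemma}\label{lem:block}
The measures $\kappa_n=w_n\P(G_0,\ \xi_{\Lambda_s}\in\cdot)$ converge weakly to $\kappa_{\ep,s}$, and
\[
\E N(\xi_J-\xi_J^\circ)=\frac{b^2}{w_n}\big(\delta(\ep,s)+o(1)\big).
\]
The array $\xi_J^\circ$ is non-zero with probability $|J^\circ|\,\P(G_0)$. Given this, it has the law of $S_tC$, where $t$ is uniform on $J^\circ$ and $C$ is independent of $t$ with law proportional to $\kappa_n$.
\end{lemma}

\begin{proof}
We have $w_n\P(|X_0|>\ep x_n)\to\ep^{-\alpha}$. Given $|X_0|>\ep x_n$, the finite-dimensional laws of $\xi$ converge to those of $(\ep Y\Theta)^\ep$, because $Y$ has no atoms. By $\mathbf{AC}(x_n)$, replacing $\Lambda_b$ with $\Lambda_{s'}$ in the definition of $G_0$ produces an error that vanishes as $n\to\infty$ and then $s'\to\infty$. Hence $\kappa_n$ converges to
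\[
\ep^{-\alpha}\,\P\big(\tau(\ep Y\Theta)=0,\ \psi_{\ep,s}(\ep Y\Theta)\ne0,\ (\ep Y\Theta)^\ep\in\cdot\big).
\]

To identify this measure, let $g\ge0$ be shift-invariant and vanish on $\{x^\ep=0\}$. Put
\[
h_t(x)=\frac{|x_0|^\alpha}{\|x\|_\alpha^\alpha}\int_0^\infty g(rx)\one(\tau(rx)=t)\,\alpha r^{-\alpha-1}dr .
\]
Then $\int g\,d\nu=\sum_t\E h_t(\Theta)$. Apply \eqref{eq:tc} to each term and use $\sum_t|\Theta_{-t}|^\alpha=\|\Theta\|_\alpha^\alpha$. We obtain
\[
\int g\,d\nu=\int_0^\infty\E\big[g(r\Theta)\one(\tau(r\Theta)=0)\big]\alpha r^{-\alpha-1}dr
=\ep^{-\alpha}\E\big[g(\ep Y\Theta)\one(\tau(\ep Y\Theta)=0)\big],
\]
since $\tau(r\Theta)=0$ forces $r>\ep$. So the limit is $\kappa_{\ep,s}$.

The description of $\xi_J^\circ$ follows from stationarity. It gives
\[
\E N(\xi_J-\xi_J^\circ)=|J|\,\P(|X_0|>\ep x_n)-\frac{|J^\circ|}{w_n}\int N\,d\kappa_n .
\]
The function $N$ is bounded and continuous on the arrays in $\R^{\Lambda_s}$ whose non-zero entries have modulus at least $\ep$. As $|J|\sim|J^\circ|\sim b^2$, the claim follows.
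\end{proof}

\subsection{Comparison with Poisson clusters}
Take $x_n=a_n$, $w_n=n$ and $A=\bX_n/a_n$. By Karamata's theorem,
\begin{equation}\label{eq:kar}
n\,\E\big[(X_0/a_n)^2\wedge\ep^2\big]\to\frac2{2-\alpha}\,\ep^{2-\alpha}.
\end{equation}
We modify $A$ in five steps.
\begin{enumerate}
\item Set to zero the rows and columns that meet no block. This is a change of rank $O(n\ell/b+b)=o(n)$.

\item Replace each $X_J$ by $X_J^*$. The entries of the difference with modulus above $\ep$ form a matrix of expected rank $o(n)$, by $\mathbf{MX}$. For the other entries we use
\[
(x-y)^2\wedge\ep^2\le2(x^2\wedge\ep^2)+2(y^2\wedge\ep^2).
\]
By \eqref{eq:kar}, their expected squared $\ell^2$-norm is at most $cp\,\ep^{2-\alpha}$ for large $n$.

\item Remove the entries of modulus at most $\ep$. The same $\ell^2$ bound holds.

\item Enlarge the probability space so that the $X_J^*$ are restrictions of independent copies of the whole field. Replace each $\xi_J$ by $\xi_J^\circ$. The rank of a matrix is at most its number of non-zero entries. By Lemma~\ref{lem:block}, the expected rank of the change is at most $p(\delta(\ep,s)+o(1))$.

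\item Each block now contains, independently, a Bernoulli number of clusters with mean $\eta=|J^\circ|\P(G_0)=O(b^2/n)$. Couple this number with a Poisson variable of mean $\eta$, so that the mean absolute difference is at most $\eta^2$. Then add Poisson clusters, with intensity $\kappa_n/n$, at the sites outside $\bigcup J^\circ$. The expected number of clusters added or removed is
\[
O(n^2\eta^2/b^2)+O(n(\ell+s)/b+b)=o(n),
\]
because $b^2=o(n)$. Each of them has rank at most $2s+1$.
\end{enumerate}

The resulting matrix is the matrix $P_n$ of Appendix~\ref{app:B}. By \eqref{eq:pert} and Proposition~\ref{prop:poisson},
\begin{equation}\label{eq:final}
\limsup_{n\to\infty}\E\big|p^{-1}L_z(A)-m_z(\kappa_{\ep,s},\gamma)\big|\le c\,z^{-1/2}\ep^{1-\alpha/2}+\delta(\ep,s).
\end{equation}

Take $\ep=1/k$ and choose $s_k$ with $\delta(1/k,s_k)\le2^{-k}$. By \eqref{eq:delta} and the Borel--Cantelli lemma, for $\nu$-a.e.\ $C$ we have $\psi_{1/k,s_k}(C)=C^{1/k}$ for all large $k$. Thus, up to shifts of the clusters, $\kappa_{1/k,s_k}$ approximates $\nu$. From \eqref{eq:stab} and \eqref{eq:final} we conclude that
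\[
\int\frac z{z+\lambda}\,\mu_n(d\lambda)=p^{-1}L_z(A)\longrightarrow m_z(\nu,\gamma)
\]
in probability, for every $z>0$. Since $m_z(\nu,\gamma)\to1$ as $z\to\infty$, no mass escapes. The continuity theorem for Stieltjes transforms proves (i).

For (ii), apply the five steps to $A$ and add the transposes. For symmetric matrices, $\tr\phi_z$ satisfies \eqref{eq:pert} up to a constant depending on $z$, because $\phi_z$ is Lipschitz with bounded variation. The maps $\psi_{\ep,s}$ commute with transposition, so \eqref{eq:stab} applies to $\nu+\nu^\top$. Proposition~\ref{prop:poisson} gives, in probability,
\[
n^{-1}L_z(A+A^\top)\to m_z(\nu+\nu^\top,1),\qquad n^{-1}\tr\phi_z(A+A^\top)\to0 .
\]
These two quantities determine the Stieltjes transform at $\mathrm i\sqrt z$. The second limit shows that the limit law is symmetric. \qed

\section{Proofs of the results of Section~\ref{sec:stat}}\label{app:D}

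\subsection{Proof of Corollary~\ref{cor:tail}}
Put $\theta=\alpha/2<1$. Concavity and subadditivity of $x^\theta$ give
\begin{equation}\label{eq:schatten}
0<\|Q\|_{S_\alpha}^\alpha\le\sum_i\Big(\sum_jQ_{ij}^2\Big)^\theta\le\sum_{i,j}|Q_{ij}|^\alpha=1 .
\end{equation}
For $y\ge0$ we have $\int_0^\infty f(r^2y)\,\alpha r^{-\alpha-1}dr=\Gamma(1+\theta)\Gamma(1-\theta)y^\theta$. So \eqref{eq:trace} becomes
\[
\int\frac\lambda{z+\lambda}\,\mu(d\lambda)=\Gamma(1+\theta)\Gamma(1-\theta)\,z^{-\theta}\,\E\big\|R^{1/2}Q\wt R^{1/2}\big\|_{S_\alpha}^\alpha ,
\]
where $R,Q,\wt R$ are independent and the laws of $R,\wt R$ solve \eqref{eq:fix}.

As $z\to\infty$, we have $m(\pi)\to1$, and $m(\wt\pi)\to1$ by \eqref{eq:bal}. By \eqref{eq:gap}, $R$ and $\wt R$ tend to $I$ in probability. Each singular value of $R^{1/2}Q\wt R^{1/2}$ therefore converges in probability to that of $Q$, and it is bounded by the latter. By dominated convergence the expectation tends to $\sigma$. Integrating by parts,
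\[
\int_0^\infty\frac{\mu((x,\infty))}{(z+x)^2}\,dx\sim\Gamma(1+\theta)\Gamma(1-\theta)\,\sigma z^{-1-\theta}.
\]
Karamata's Tauberian theorem for Stieltjes transforms \cite[Theorem 1.7.4]{BGT} gives
\[
\int_0^x\mu((y,\infty))\,dy\sim\frac{\sigma x^{1-\theta}}{1-\theta}.
\]
The monotone density theorem completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:univ}}
Condition (c) means that $\Theta_e=0$ a.s.\ for every $e\ne0$ on the two axes. Corollary~\ref{cor:tail} shows that (a) implies (b). Under (b), equality holds a.s.\ in \eqref{eq:schatten}, both for $Q$ and for $Q^\top$. Then each row and each column of $Q$ has at most one non-zero entry. Since $\Theta_0\ne0$, this gives (c).

Assume (c). For $e\ne0$ on an axis, \eqref{eq:tc} with $h(x)=|x_0|^\alpha\one(x_{t+e}\ne0)$ gives
\[
\P(\Theta_t\ne0,\ \Theta_{t+e}\ne0)=\E\big[|\Theta_{-t}|^\alpha\one(\Theta_e\ne0)\big]=0 .
\]
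So again $Q$ has at most one non-zero entry in each row and column. For such $C$, the operator $C\wt RC^\top$ is diagonal whenever $\wt R$ is. Hence all iterates in Proposition~\ref{prop:fix} are laws of diagonal operators. For these, \eqref{eq:Phi} reads
\[
R(0,0)=\Big(1+\frac1z\sum_ky_k^2\,\wt r_k\Big)^{-1}.
\]
Here the $y_k$ are the moduli of the non-zero entries that the clusters place in row $0$. By \eqref{eq:marg} they form a Poisson process of intensity $\alpha y^{-\alpha-1}dy$. The $\wt r_k$ are iid copies of $\wt R(0,0)$, independent of $(y_k)$. The transposed equation has the same form, with the intensity multiplied by $\gamma$. This recursion does not depend on $Q$, so neither does $\lim_hm(\pi_h)$. This proves (a). \qed

\subsection{Proof of Theorem~\ref{thm:edge}}
As in \cite{ABP,BCHJ}, we separate the large entries from the rest. Take $x_n=a_{np}=n^{2/\alpha+o(1)}$, $w_n=np$ and $A=\bX_n/x_n$. The arrays $C_k=\Gamma_k^{-1/\alpha}Q_k$ form a Poisson process of intensity $\nu$. Put $H=\bigoplus_kC_k$. By \eqref{eq:marg}, $H^\ep$ has a.s.\ finitely many non-zero entries.

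\emph{Step 1: large entries.} The expected number of non-zero entries of $A^\ep$ outside the blocks tends to zero. By \eqref{eq:berbee}, all blocks agree with independent copies with probability $1-O(n^2\beta_n/b^2)$. By Lemma~\ref{lem:block}, we can replace every $\xi_J$ by $\xi_J^\circ$ outside an event of probability $\delta(\ep,s)+o(1)$.

The number of non-zero $\xi_J^\circ$ is binomial, and it converges to a Poisson variable whose mean is the mass of $\kappa_{\ep,s}$. These blocks are located uniformly, so with probability tending to one they occupy distinct rows and columns. Their direct sum converges in law to that of the $\psi_{\ep,s}(C_k)$, up to shifts. Let $s\to\infty$. We find that the singular values of $A^\ep$ converge in law to those of $H^\ep$. Since $\nu(|C_t|=\ep)=0$ for all $t$, the same argument at a level $\ep'<\ep$ gives
\begin{equation}\label{eq:two}
\|A^{\ep'}-A^\ep\|_\op\overset d\longrightarrow\|H^{\ep'}-H^\ep\|_\op .
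\end{equation}

\emph{Step 2: small entries.} We claim that for every $\delta>0$
\begin{equation}\label{eq:small}
\lim_{\ep\downarrow0}\limsup_{n\to\infty}\P(\|A-A^\ep\|_\op>\delta)=0 .
\end{equation}
For $\alpha<2$ this follows from $\E\|A-A^\ep\|_2^2\to\alpha\ep^{2-\alpha}/(2-\alpha)$.

Let $\alpha\ge2$. Cover $[p]\times[n]$ by adjacent $b\times b$ tiles; enlarging the matrix does not decrease its norm. Split the tiles into four classes according to the parities of their two indices. By \eqref{eq:berbee} it suffices to treat one class, with iid tiles $B\overset d=X_{[b]^2}$. Put $y=n^{7/(4\alpha)}=o(x_n)$, and call a tile \emph{big} if $\|B\|_\infty>y$.

A tile is big with probability at most $b^2n^{-7/4+o(1)}$. So two big tiles share rows or columns with probability at most
\[
c\,(n/b)^3b^4n^{-7/2+o(1)}=b\,n^{-1/2+o(1)}\to0,
\]
because $b\le n^{1/10}$. Outside this event, the contribution of the big tiles to $A-A^\ep$ has norm at most $\max_B\|B/x_n-(B/x_n)^\ep\|_2$. This maximum is negligible in the sense of \eqref{eq:small}, by $\mathbf{CS}$ and a union bound over $O(n^2/b^2)$ tiles.

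It remains to bound the matrix $M$ made of the tiles $B\one(\|B\|_\infty\le y)$. Since $\E X_0=0$, every entry of $\E M$ has modulus at most
\[
\E\big[\|B\|_\infty\one(\|B\|_\infty>y)\big]\le b^2y^{1-\alpha}n^{o(1)} .
\]
Thus $\|\E M\|_\op\le b^2yn^{-3/4+o(1)}=o(x_n)$.

We now use the matrix Bernstein inequality \cite[Theorem 1.6]{Tro}. It states that independent centered $d_1\times d_2$ matrices $M_k$ with $\|M_k\|_\op\le L$ satisfy
\[
\P\Big(\Big\|\sum M_k\Big\|_\op\ge u\Big)\le(d_1+d_2)\exp\Big(-\frac{u^2}{2v+2Lu/3}\Big),
\]
where $v=\|\sum\E M_kM_k^\top\|_\op\vee\|\sum\E M_k^\top M_k\|_\op$. For the centered tiles we can take $L=2by$, and
\[
v\le c\,(n/b)\,b^2\,\E\big[X_0^2\one(|X_0|\le y)\big]=b\,n^{1+o(1)}.
\]
Hence $\|M-\E M\|_\op\le(\sqrt{bn}+by)\,n^{o(1)}$ with probability tending to one. This is $o(x_n)$, because the exponent $(4-\alpha)/(10\alpha)$ is smaller than both $4/\alpha-1$ and $1/(4\alpha)$. This proves \eqref{eq:small}.

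\emph{Step 3: conclusion.} Combine \eqref{eq:two} and \eqref{eq:small}, and let $\ep'\downarrow0$. The operator norm is lower semicontinuous under entrywise convergence. So Fatou's lemma shows that $\|H-H^\ep\|_\op\to0$ in probability as $\ep\downarrow0$. In particular $H$ is a.s.\ compact, and so is each $Q_k$. Singular values are $1$-Lipschitz for the operator norm. The theorem follows from Step 1 and \eqref{eq:small}. \qed

\section{Proofs of the results of Section~\ref{sec:models}}\label{app:E}

We check $\mathbf{CS}$ by a second moment bound, as is done for time series in \cite{BW}. Let $2\le\alpha<4$, $b_n=n^{o(1)}$ and $y=\ep a_{np}$. Put
\[
e_t=\E\big[(|X_0|\wedge y)^2(|X_t|\wedge y)^2\big].
\]
Suppose that for large $n$, with $c$ independent of $\ep$,
\begin{equation}\label{eq:cs}
\sum_{|t|\le b}e_t\le c\,y^4\,\P(|X_0|>y).
\end{equation}
By Markov's inequality, the upper limit in $\mathbf{CS}$ is then at most $c\,\delta^{-2}\ep^{4-\alpha}$, so $\mathbf{CS}$ holds.

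The right side of \eqref{eq:cs} is $y^{4-\alpha+o(1)}$. If $X_t$ is independent of $X_0$, then $e_t=y^{o(1)}$, so such terms are negligible. Every term satisfies $e_t\le e_0\le cy^4\P(|X_0|>y)$, by Karamata's theorem. In $\mathbf{AC}(x_n)$, the sites $t$ with $X_t$ independent of $X_0$ contribute at most $(2b+1)^2\P(|X_0|>\ep x_n)$. This tends to zero for $x_n\in\{a_n,a_{np}\}$ and every $\alpha>0$.

\subsection{Proof of Proposition~\ref{prop:mdep}}
Take $\ell_n=m$ and $b_n=\lceil\log n\rceil$. Then $\beta_n=0$. The remarks above give $\mathbf{AC}$ at both levels, as well as \eqref{eq:cs}. \qed

\subsection{Proof of Proposition~\ref{prop:shift}}
For each block $J$, compute $X_J^*$ from the $Z_u$ within distance $\ell/2$ of $J$, and from fresh independent copies elsewhere. These neighbourhoods are disjoint, so the $X_J^*$ are independent.

For $t\in J$, resample the noise outside $t+\Lambda_{\ell/2}$ once more, and call the result $X'_t$. Both $(X_t,X_t')$ and $(X_t^*,X_t')$ have the law of $(X_0,X_0^{(\ell)})$. So the expression in $\mathbf{MX}$ is at most
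\[
2p\,\P\big(|X_0-X_0^{(\ell)}|>\ep a_n/2\big).
\]
For fixed $\ell$, the upper limit of this bound is $c\,\ep^{-\alpha}$ times the upper limit in \eqref{eq:approx}. For fixed $b$, the probability in $\mathbf{AC}(a_n)$ has a limit that is at most $\P(\sup_{|t|>s}Y|\Theta_t|>1)$, and this tends to zero as $s\to\infty$.

Put $b=\ell^2$. A diagonal argument over $s$ and $\ep\in\{1,1/2,1/3,\dots\}$ shows that both conditions hold for these $\ep$ if $\ell_n\to\infty$ slowly enough. The other values of $\ep$ follow by monotonicity and regular variation. \qed

\subsection{Proof of Proposition~\ref{prop:rows}}
Take $\ell_n=\lceil\log^2n\rceil$ and $b_n=\lceil\log^3n\rceil$. In one row, the mixing coefficient between an interval and the sites at distance more than $\ell$ from it is at most three times the usual coefficient at lag $\ell$. These coefficients are subadditive over independent rows. So $\beta_n\le cb_n\rho_0^{\ell_n}$ for some $\rho_0<1$, and $\beta_n$ decays faster than any power of $n$.

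Put $q=\alpha/2$. By \eqref{eq:drift} and Karamata's theorem, for $j\ge1$ and large $y$,
\[
\P(|U_0|>y,|U_j|>y)\le cy^{-q}\,\E\big[(\rho^jW_0^q+1)\one(W_0>y)\big]\le c\,(\rho^j+y^{-q})\,\P(|U_0|>y).
\]
By stationarity the same bound holds at lag $-j$. Summing over $s<|j|\le b$ gives $\mathbf{AC}$ at both levels.

Let now $2\le\alpha<4$, so that $q<2$ and $q<\alpha<2+q$. Using $(W_j\wedge y)^2\le y^{2-q}W_j^q$, we get
\[
e_{(0,\pm j)}\le cy^{2-q}\,\E\big[(W_0\wedge y)^2(\rho^jW_0^q+1)\big]\le c\rho^jy^4\,\P(|U_0|>y)+y^{2-q+o(1)} .
\]
Since $2-q<4-\alpha$, summing over $j\le b$ gives \eqref{eq:cs}. \qed

\end{document}
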